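\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{booktabs}
\AtEndPreamble{\theoremstyle{acmdefinition}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Hz}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\prb}{\mathrm{pr}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\POTLF}{POTLf$\chi$}
\newcommand{\OPBA}{$\omega$OPBA}

\begin{document}

\title[Model Checking pOPA under Infinitely Many Observations]{Model Checking Probabilistic Operator Precedence Automata under Infinitely Many Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the verification of recursive probabilistic programs that run forever and keep being conditioned on evidence.
An infinite sequence of observations typically has probability zero.
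Bayes' rule and rejection sampling then define no posterior, and existing model checking algorithms do not apply.

We prove that probabilistic Operator Precedence Automata (pOPA) are closed under this kind of conditioning.
For every pOPA with hard or soft observations that are never refuted, the posterior given the first $n$ observations converges along each residue class of $n$ modulo a computable period.
Each limit is generated by a computable pOPA with algebraic transition probabilities.
No irreducibility, criticality or termination assumption is needed.
Hence the posterior probability of every visibly pushdown or operator precedence $\omega$-property is algebraic and computable.
A positive mixture of the limits, which is the limit itself when there is only one, is generated by a pOPA with polynomially many states.
It can be checked in \textsc{pspace} against separated automata.
For LTL and \POTLF{}, the qualitative problem is \textsc{exptime}-complete and the quantitative one is in \textsc{expspace}.
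These are the bounds that were proved for the same specifications without such evidence.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Probabilistic pushdown automata (pPDA) are the standard finite description of recursive probabilistic programs over finite data.
They can be model checked against $\omega$-regular properties~\cite{EKM04,EY12} and against context-free properties that follow the call structure, such as those of CaRet~\cite{WGK23}.
Pontiggia, Bartocci and Chiari~\cite{PBC26} brought \emph{conditioning} into this theory.
Their probabilistic Operator Precedence Automata (pOPA) react to a failed observation by unwinding the stack and restarting the enclosing inference query.
They check pOPAs against Linear Temporal Logic (LTL) and against \POTLF{}, a fragment of Precedence Oriented Temporal Logic (POTL).

\paragraph{Conditioning in Programs that Do Not Terminate.}
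Restarting is rejection sampling, and it yields a posterior only if a trial succeeds with positive probability.
This is the normal situation for a query that makes finitely many observations and returns.
Temporal logic, however, is mostly used for programs that do not return, such as servers, controllers, and models of a process that keeps producing data.
Such a program makes infinitely many observations, and the probability of passing all of them is typically zero.
Almost every trial is then rejected, Bayes' rule gives $0/0$, and the usual semantics is undefined~\cite{OGJKKM18}.

There is a natural candidate for the missing posterior.
Let $P_n$ be the distribution of runs given the first $n$ observations, and let $n$ tend to infinity.
For Markov chains conditioned on survival, this limit is known as the \emph{Q-process}.
To use it in verification, we must know whether it exists, whether it has a finite description, and whether it can be model checked.
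We settle these three questions for all pOPAs.

\begin{figure}[tb]
\begin{verbatim}
main() {                          job() {
  while (true) {                    observe(true);   // log entry
    observe(flip(theta)); // status if (flip(1/5)) {
    job();                            job(); job();
  }                                 }
}                                 }
\end{verbatim}
\caption{A server whose log never shows an alarm.}
\label{fig:server}
\end{figure}

\paragraph{Motivating Example.}
The server of Fig.~\ref{fig:server} runs one job after another.
Each call to \texttt{job} writes a routine entry to a log and, with probability $1/5$, makes two recursive calls.
Before each job the server writes a status entry, which is routine with probability $\theta \in (0,1)$ and is an alarm otherwise.
Our evidence is that the log goes on forever and contains no alarm.
This event has probability zero.
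We ask whether the server stays responsive:
\begin{equation}
\square \lozenge \, \mathit{status}.
\label{eq:responsive}
\end{equation}
A priori the answer is yes, since a job makes $5/3$ calls on average.
Given the evidence, the answer depends on $\theta$.
Formula~\eqref{eq:responsive} holds almost surely if $\theta \geq 2/5$, and \emph{fails} almost surely if $\theta < 2/5$ (Section~\ref{sec:analysis}).
In the second case, the best explanation of an endless quiet log is a job that never returns.
Checking any single $P_n$ misses this, because \eqref{eq:responsive} holds almost surely under each of them.

\paragraph{Our approach.}
The probabilities of the evidence are the coefficients of a power series that solves a monotone polynomial system.
An analysis of its singularities shows that $P_n$ converges along the residue classes of some period $d$.
Call the limits $\mu_0, \dots, \mu_{d-1}$.

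This analysis does not describe the limits.
Their probabilities for the next move depend, in general, on the whole stack, and the singularities arise from many interacting components.
We therefore do not compute any asymptotic expansion.
We make the horizon $n$ \emph{random}, with weights that depend on a real parameter $z$.
For every $z$ below a critical value $\rho$, the resulting mixture of posteriors is generated by a pOPA that predicts how each call will return.
Its states do not depend on $z$, and its transition probabilities are bounded semialgebraic functions of $z$.
They converge as $z$ tends to $\rho$, while the horizon tends to infinity.
The limit of these automata generates the posterior.

\paragraph{Complexity.}
If we do not track the residue of $n$, the automaton has polynomially many states.
It generates a convex combination $\bar\mu$ of the $\mu_r$ with positive coefficients.
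Thus $\bar\mu = \lim P_n$ whenever this limit exists, and a property holds almost surely under $\bar\mu$ iff it does under every $\mu_r$.
The transition probabilities are defined by a short first-order formula over the reals with boundedly many quantifier alternations.
This gives the bounds in Table~\ref{tab:results}.

\begin{table}[tb]
\caption{Model checking with and without infinitely many observations. The last two columns are proved in Section~\ref{sec:complexity}.}
\label{tab:results}
\small
\begin{tabular}{llll}
\toprule
Specification & Prior \cite{PBC26,WGK23} & Posterior $\bar\mu$ & Posterior $\mu_r$ \\
\midrule
Complete separated \OPBA & \textsc{pspace} & \textsc{pspace} & \textsc{expspace} \\
Deterministic stair-parity VPA & \textsc{pspace} & \textsc{pspace} & \textsc{expspace} \\
LTL, \POTLF{} (qualitative) & \textsc{exptime}-complete & \textsc{exptime}-complete & \textsc{expspace} \\
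LTL, \POTLF{} (quantitative) & \textsc{expspace} & \textsc{expspace} & \textsc{expspace} \\
Any visibly pushdown property & decidable & decidable & decidable \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Related Work.}
Semantics for conditioning in programs that may diverge are given in \cite{OGJKKM18,SK20,BC26}.
They normalize by the total weight of the evidence, which must be positive.
Jacobs~\cite{Jac21} treats null observations of continuous variables as limits.
Saad~\cite{Saa26} points out that limits taken event by event need not form a distribution.
We take limits on cylinders only, and these always extend to a measure.
Carelli and Finkbeiner~\cite{CF26} condition on infinite traces by disintegration.
A disintegration is determined only up to a null set of traces, so it does not single out a posterior for a given trace of probability zero.

Conditioning on survival is classical for finite Markov chains~\cite{DS65}, and reducible state spaces are treated in \cite{CV22}.
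For recursive processes, the closest results are local limit theorems for random walks on regular languages and context-free graphs~\cite{Lal01,Woe12}, and limits of large Galton--Watson trees~\cite{Kes86,Ste18,ADG18,Stu22}.
They assume irreducibility, or a prescribed form of reducibility, and do not address algorithms.
Programs rarely meet such assumptions.

Banderier and Drmota~\cite{BD15} determined the coefficient asymptotics of positive polynomial systems that are not strongly connected.
The \emph{existence} of our limits is essentially a consequence of their work.
We prove the variant that we need, because our systems may contain unobserved recursion and because we need a bound on the period.
We also use two known devices: the renormalization of weighted grammars~\cite{Chi99,SJ07}, and Boltzmann distributions with a marked position~\cite{DFLS04}.
To our knowledge, neither a finite representation of the posterior nor the decidability of its model checking problem was known.

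\paragraph{Contribution.}
We give
(a) a posterior semantics for pOPAs with infinitely many observations;
(b) a proof that every limit posterior is again generated by a pOPA, with polynomially many states in the convergent case (Theorem~\ref{thm:closure});
(c) algorithms that model check these posteriors and decide whether $P_n$ converges (Theorem~\ref{thm:complexity}).

\paragraph{Organization.}
Section~\ref{sec:background} collects the results that we cite.
Section~\ref{sec:observed} adds observations to pOPAs, and Section~\ref{sec:limit} shows that the limits exist.
Section~\ref{sec:mc} builds the posterior automaton and solves the model checking problem.
Section~\ref{sec:conclusion} concludes, and the appendix proves the one analytic lemma that is postponed.

\section{Background}
\label{sec:background}

We recall pOPAs in Section~\ref{sec:popa}, their model checking in Section~\ref{sec:specs}, and some facts on real numbers and power series in Section~\ref{sec:reals}.

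\subsection{Probabilistic Operator Precedence Automata}
\label{sec:popa}

An \emph{operator precedence alphabet} $(\Sigma, M)$ assigns one of the relations $\lessdot$, $\doteq$, $\gtrdot$ to each ordered pair of letters.
An extra letter $\#$ satisfies $\# \lessdot a$ for all $a \in \Sigma$.

\begin{definition}[\cite{PBC26}]
A \emph{pOPA} $\A = (\Sigma, M, Q, u_0, \delta, \Lambda)$ has a finite set of states $Q$, an initial state $u_0$, a labeling $\Lambda : Q \to \Sigma$, and probability distributions $\delta_{\mathit{push}}(u)$, $\delta_{\mathit{shift}}(u)$ and $\delta_{\mathit{pop}}(u,s)$ on $Q$ for all $u, s \in Q$.
If $\delta_{\mathit{pop}}(u,s)(v) > 0$ and $a \gtrdot \Lambda(u)$, then $a \gtrdot \Lambda(v)$ must hold.
\end{definition}

The stack consists of symbols $[a,s] \in \Sigma \times Q$ above a bottom symbol $\bot$.
A \emph{semi-configuration} $(u,\alpha)$ is a state together with a top symbol.
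Let $\alpha = [a,s]$, or $a = \#$ if $\alpha = \bot$.
The relation between $a$ and $\Lambda(u)$ fixes the \emph{kind} of $(u,\alpha)$ and of the next move:

\smallskip
\noindent\textbf{push} ($a \lessdot \Lambda(u)$): draw the next state from $\delta_{\mathit{push}}(u)$ and put $[\Lambda(u),u]$ on the stack;\\
\textbf{shift} ($a \doteq \Lambda(u)$): draw it from $\delta_{\mathit{shift}}(u)$ and replace $\alpha$ by $[\Lambda(u),s]$;\\
\textbf{pop} ($a \gtrdot \Lambda(u)$): draw it from $\delta_{\mathit{pop}}(u,s)$ and remove $\alpha$.
\smallskip

A \emph{run} is an infinite sequence of moves of positive probability from $(u_0,\bot)$, and a \emph{path} is a finite prefix of a run.
We write $\prb(\pi)$ for the product of the probabilities along a path $\pi$, and $\Cyl(\pi)$ for the set of runs that extend it.
The \emph{prior} $P$ is the measure with $P(\Cyl(\pi)) = \prb(\pi)$.
Convergence of measures always means convergence on every cylinder.
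Since the space of runs is compact, this is weak convergence.

The \emph{trace} of a run lists the labels of the source states of its push and shift moves.
Its \emph{move word} lists the label of the source state and the kind of every move.

\begin{definition}
A pOPA $\B$ \emph{covers} $\A$ if there is a projection from the states of $\B$ to those of $\A$ that preserves the initial state and the labels, and that maps each transition of positive probability to one of the same kind and of positive probability.
The projection then maps runs to runs and preserves traces and move words.
We say that $\B$ \emph{generates} the image of its prior under this map.
\end{definition}

\subsection{Specifications}
\label{sec:specs}

Properties of traces are given by formulas or by Operator Precedence B\"uchi Automata (\OPBA).
We do not need their definitions, only the following results.
A semi-configuration is \emph{pending} if, with positive probability, its stack symbol is never popped.

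\begin{theorem}[{\cite[Section 5]{PBC26}}]
\label{thm:pbc}
Let $\B$ be a pOPA with real transition probabilities, and $\mathcal{S}$ a complete separated \OPBA.
Given the transitions of positive probability and the pending semi-configurations of $\B$, one can do the following in time polynomial in the sizes of $\B$ and $\mathcal{S}$:
\begin{enumerate}
\item decide whether $\mathcal{S}$ accepts almost every trace of $\B$;
\item write a system of polynomial constraints, with the transition probabilities as parameters, that has a unique solution, in which the acceptance probability is a sum of variables.
\end{enumerate}
Formulas of future LTL and of \POTLF{} translate into complete separated \OPBA s of exponential size.
For both logics, almost-sure model checking of pOPAs is \textsc{exptime}-hard.
\end{theorem}

A set of runs is a \emph{visibly pushdown property} if it is defined by a B\"uchi visibly pushdown automaton (VPA) reading the move word, with pushes as calls and pops as returns.
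An \OPBA{} that reads the trace of a run makes the same kinds of moves as the run~\cite{PBC26}, so a VPA can simulate it.
Hence all \OPBA s and all POTL formulas~\cite{CMPP23} define visibly pushdown properties, as do CaRet formulas on the move word~\cite{WGK23}.

A position of a run is a \emph{step} if the stack is never lower afterwards.
A \emph{stair-parity} VPA accepts if the least priority seen infinitely often at steps is even.
Every B\"uchi VPA is effectively equivalent to a deterministic stair-parity VPA~\cite{LMS04}.

\begin{theorem}[{\cite{EKM04}, \cite[Section 3.1]{PBC26}}]
\label{thm:support}
The semi-configurations at the steps of a random run of a pOPA form a finite Markov chain, the \emph{support chain}.
Its transition probabilities are explicit rational functions of the transition probabilities and the termination probabilities of the pOPA.
The latter are the least non-negative solution of an explicit polynomial system of polynomial size.
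\end{theorem}

\subsection{Real Algebra and Algebraic Series}
\label{sec:reals}

By \emph{definable} we mean first-order definable in $(\mathbb{R},+,\cdot,<)$ with rational constants.
A definable number is algebraic, and can be computed from its definition.
A definable function of one variable satisfies a nonzero polynomial equation, and has one-sided limits if it is bounded~\cite{BPR06}.
Sentences with a bounded number of quantifier alternations can be decided in \textsc{pspace}~\cite{Ren92,BPR06}.

\begin{theorem}[{\cite[Theorem VII.8]{FS09}}]
\label{thm:transfer}
Let $\sum_n f_n z^n$ be an algebraic series with radius of convergence $\rho \in (0,\infty)$, and let $\zeta_1,\dots,\zeta_m$ be its singularities of modulus $\rho$.
There are a rational $\beta$ and constants $b_1, \dots, b_m$, not all zero, such that
$f_n = \rho^{-n} n^{\beta} \bigl( \sum_j b_j (\rho/\zeta_j)^n + o(1) \bigr)$.
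\end{theorem}

If $\zeta_j^d = \rho^d$ for all $j$, then the sum depends only on $n \bmod d$.
It is not identically zero, because distinct characters are linearly independent.

\section{Observed Automata}
\label{sec:observed}

\begin{definition}
An \emph{observed pOPA} is a triple $(\A,O,\ell)$, where $\A$ is a pOPA with rational probabilities, $O \subseteq Q$, and $\ell : O \to \mathbb{Q}_{\geq 0}$.
A move from a state $u \in O$ is an \emph{observation} with \emph{likelihood} $\ell(u)$.
For a path $\pi$, let $L(\pi)$ be the product of the likelihoods of its observations.
\end{definition}

\begin{definition}
For $n \geq 1$, let $L_n$ map a run to $L(\pi)$ if it has a prefix $\pi$ whose last move is the $n$-th observation, and to $0$ otherwise.
The \emph{evidence} and the \emph{posterior at horizon $n$} are
\[
Z_n = \int L_n \, dP, \qquad P_n(E) = \frac{1}{Z_n} \int_E L_n \, dP .
\]
The observed pOPA is \emph{consistent} if $Z_n > 0$ for all $n$.
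\end{definition}

With $\ell_{\max} = \max \ell$, we have
\begin{equation}
Z_{n+1} \leq \ell_{\max} Z_n .
\label{eq:step}
\end{equation}
So in an inconsistent automaton $Z_n = 0$ for all large $n$, and the evidence is refuted at a finite horizon.
From now on we fix a consistent observed pOPA.

Likelihoods in $\{0,1\}$ model \texttt{observe} statements, and other values model soft conditioning.
An ultimately periodic data stream is handled by storing the position in the stream in the state.
Evidence given by a deterministic \OPBA{} is handled by a product, where $O$ consists of the final states and $\ell = 1$.
Nested queries are part of $\A$, as in \cite{PBC26}, and $O$ marks the observations made at top level.
The moves between two observations are unrestricted, and may include recursion that diverges.

\begin{remark}
If $\ell$ takes values in $\{0,1\}$, then the $L_n$ are the indicators of a decreasing sequence of events.
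If their intersection $E$ has positive probability, then $P_n$ converges to $P(\cdot \mid E)$ in total variation.
So the limits studied below extend ordinary conditioning.
\end{remark}

\begin{example}[Running example]
\label{ex:server}
In the pOPA for Fig.~\ref{fig:server}, the set $O$ has a state for the status entry, with likelihood $\theta$, and a state for the entry written by \texttt{job}, with likelihood $1$.
Then $Z_n$ is the probability that the first $n$ entries contain no alarm.
\end{example}

\subsection{Summaries}
\label{sec:summaries}

A \emph{weighted automaton} $\W$ moves like a pOPA, but has a set $F$ of final states, and weights in place of probabilities.
Each weight is $c$ or $cz$, where $c \geq 0$ and $z$ is an indeterminate.
We write $w_{u,\alpha}(v)$ for the weight of the move from $(u,\alpha)$ to state $v$.
A \emph{complete path} starts in $(u_0,\bot)$, has nonzero weight, and ends at its first visit to $F$.
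Let $\|\W\|$ be the total weight of the complete paths, a power series in $z$.

We describe paths by the usual weighted grammar.
Its nonterminals are \emph{triples} $(u,\alpha,t)$, where $t$ is a state or the symbol $\up$.
The component $t$ predicts the state that is reached when $\alpha$ is popped, and $\up$ predicts that $F$ is reached without popping it.
For $u \in F$ there is only the rule $(u,\alpha,\up) \to \varepsilon$, of weight $1$.
For $u \notin F$, the rules depend on the kind of $(u,\alpha)$:
\[
\begin{array}{lll}
\text{push:} & (u,\alpha,t) \to (v,[\Lambda(u),u],q)\,(q,\alpha,t) & \text{for all states } v, q, \\
 & (u,\alpha,\up) \to (v,[\Lambda(u),u],\up) & \text{for all states } v, \\
\text{shift:} & (u,[a,s],t) \to (v,[\Lambda(u),s],t) & \text{for all states } v, \\
\text{pop:} & (u,\alpha,v) \to \varepsilon & \text{for all states } v.
\end{array}
\]
Each of these has weight $w_{u,\alpha}(v)$, and rules of weight zero are omitted.
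The \emph{summary} $[x]$ of a triple $x$ is the total weight of its finite derivation trees.

Reading a tree in preorder gives a sequence of moves of the same weight.
By induction, this is a bijection between the trees of $(u,\alpha,v)$ and the sequences that start from $(u,\alpha)$, end by popping that stack position into $v$, and visit $F$ at most in their last state.
Likewise, the trees of $(u,\alpha,\up)$ correspond to the sequences that end at their first visit to $F$ without popping that position.
In particular $\|\W\| = [x_0]$, where $x_0 = (u_0,\bot,\up)$.

A triple is \emph{useful} if it occurs in a derivation tree of $x_0$.
We delete all other triples, and the rules that mention them, in polynomial time.
This does not change the remaining summaries.
They are nonzero, and they form the least non-negative solution of the system $\mathbf{y} = \mathbf{f}(z,\mathbf{y})$ given by
\begin{equation}
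[x] = \sum_{x \to y_1 \dots y_k \text{ of weight } w} w \, [y_1] \cdots [y_k] .
\label{eq:system}
\end{equation}
This holds for power series, and also over $[0,\infty]$ for each real value $z > 0$.
If we fix a tree of $x_0$ that contains $x$ and vary the subtree at $x$, we get
\begin{equation}
c \, z^{j} \, [x] \leq \|\W\| \quad \text{coefficientwise, for some $c > 0$ and $j \geq 0$.}
\label{eq:dominate}
\end{equation}
So every summary converges in the disc of convergence of $\|\W\|$.
For rational weights, the summaries are definable functions of real $z > 0$ in that disc.
By the identity theorem they are algebraic series, provided that the disc is not a point.

\subsection{The Horizon Automata}
\label{sec:horizon}

\begin{definition}
\label{def:horizon}
Let $e \geq 1$ and $r \in \mathbb{Z}_e$.
The weighted automaton $\Hz_{e,r}$ has states $(u,i,f) \in Q \times \mathbb{Z}_e \times \{0,1,2\}$, labeled by $\Lambda(u)$.
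Its initial state is $(u_0,0,0)$, and a state is final iff its \emph{flag} $f$ is $2$.
A move of $\A$ from $u$ to $v$ with probability $p$ gives the following moves from $(u,i,f)$, for $f \in \{0,1\}$:
\begin{itemize}
\item if $u \notin O$, a move to $(v,i,f)$ of weight $p$;
\item if $u \in O$, a move to $(v,i+1,f')$ of weight $p\,\ell(u)\,z$ for each $f' \geq f$, where $f' = 2$ is allowed only if $i+1 = r$.
\end{itemize}
A pop uses the first component of the stored state.
We write $\U$ for $\Hz_{1,0}$ with initial state $(u_0,0,1)$.
\end{definition}

A complete path of $\Hz_{e,r}$ is a path $\pi$ of $\A$ that ends with its $n$-th observation, where $n \equiv r \pmod e$, together with a choice of flags.
Its weight is $\prb(\pi) L(\pi) z^n$.
The flags after the first $n-1$ observations form a non-decreasing sequence over $\{0,1\}$, so there are $n$ choices.
In $\U$ there is only one.
Therefore
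\begin{equation}
\|\Hz_{e,r}\| = \sum_{n \geq 1,\; n \equiv r \ (\mathrm{mod}\ e)} n Z_n z^n,
\qquad
\|\U\| = Z(z) := \sum_{n \geq 1} Z_n z^n .
\label{eq:norms}
\end{equation}
Consistency amounts to the infiniteness of a context-free language over the letter $z$, so it is decidable in polynomial time.

Let $\rho$ be the radius of convergence of $Z$.
It is positive by \eqref{eq:step}, so $Z$ is algebraic.
It is finite, because an entire algebraic function is a polynomial and all $Z_n$ are positive.

\begin{example}[Running example, cont. \ref{ex:server}]
\label{ex:series}
Count one factor $z$ for each log entry.
Jobs that return have the series $G = z(4 + G^2)/5$, that is,
\[
G(z) = \frac{5 - \sqrt{25 - 16 z^2}}{2z}, \qquad G(1) = 1, \qquad G(5/4) = 2 .
\]
The probability that a job writes at least $n \geq 1$ entries has the series $S(z) = z(G(z)-1)/(z-1)$.
Both $G$ and $S$ have radius $5/4$.
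A log consists of complete rounds, then a status entry, and then possibly a prefix of the entries of one job.
Hence
\[
Z(z) = \frac{\theta z \,(1 + S(z))}{1 - \theta z \, G(z)} .
\]
If $\theta \geq 2/5$, then $\rho$ is the solution of $\theta \rho\, G(\rho) = 1$.
Otherwise $\rho = 5/4$ and $\theta \rho\, G(\rho) = 5\theta/2 < 1$.
\end{example}

\section{The Limit Posterior}
\label{sec:limit}

The sequence $P_n$ need not converge, even without recursion.

\begin{example}
Let a fair coin choose between two loops.
The first has likelihoods $1, \frac14, 1, \frac14, \dots$ and the second has $\frac12, \frac12, \dots$.
Under $P_n$, the first loop has probability $2/3$ for odd $n$, and $1/2$ for even $n$.
\end{example}

We show that periodicity is the only obstacle.
The analytic input is the next lemma, a variant of results of \cite{BD15}.
Its proof is in Appendix~\ref{sec:singular-proof}.

\begin{lemma}
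\label{lemma:singular}
Let a weighted automaton have $N$ useful triples, whose summaries converge for $|z| < \rho$, where $0 < \rho < \infty$.
One can compute in polynomial time an integer $1 \leq d \leq 2^{O(N^2)}$ such that:
\begin{enumerate}
\item every summary continues analytically to every $\zeta$ with $|\zeta| = \rho$ and $\zeta^d \neq \rho^d$;
\item if some summary has radius of convergence $\rho$, then some summary $\sum_n y_n z^n$ satisfies $\sum_n n\, y_n \rho^n = \infty$.
\end{enumerate}
\end{lemma}

From now on, $d$ is the integer that the lemma gives for $\U$.

\begin{lemma}
\label{lemma:evidence}
There are $\beta \in \mathbb{Q}$ and \emph{positive} constants $C_r$, for $r \in \mathbb{Z}_d$, such that
\[
Z_n = \rho^{-n} n^{\beta} \bigl( C_{n \bmod d} + o(1) \bigr).
\]
Moreover, each series $\|\Hz_{d,r}\|$ has radius of convergence $\rho$ and diverges at $z = \rho$.
\end{lemma}
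\begin{proof}
Lemma~\ref{lemma:singular}(1) and Theorem~\ref{thm:transfer} give the formula, with constants $C_r$ that are not all zero.
They are non-negative, as limits of positive numbers.
By \eqref{eq:step}, $C_{r+1} \leq \ell_{\max} \rho \, C_r$.
If one constant were zero, then all would be.

Lemma~\ref{lemma:singular}(2) and \eqref{eq:dominate} give $\sum_n n Z_n \rho^n = \infty$, so $\beta + 1 \geq -1$.
As $C_r > 0$, the sum also diverges over each residue class, and each class has radius $\rho$.
\end{proof}

\begin{theorem}
\label{thm:limit}
For each $r \in \mathbb{Z}_d$, the measures $P_n$ with $n \equiv r \pmod d$ converge to a probability measure $\mu_r$ on the runs of $\A$.
\end{theorem}
\begin{proof}
Fix a path $\pi$ with $k$ observations, and let
\[
g(z) = \sum_{n > k} g_n z^n, \qquad g_n = Z_n \, P_n(\Cyl(\pi)) .
\]
If $L(\pi) = 0$, then $g = 0$.
Otherwise, lift $\pi$ to $\U$ by keeping the flag at $1$.
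Then $g$ is the total weight of the complete paths of $\U$ that extend this lift.
Suppose that the lift ends in state $t_0$ with stack $\alpha_1 \dots \alpha_m \alpha_{m+1}$, where $\alpha_{m+1} = \bot$.
Splitting the extensions by the number $j$ of these symbols that they pop gives
\[
g(z) = \prb(\pi) L(\pi) z^k \sum_{j=0}^{m} \; \sum_{t_1,\dots,t_j}
[t_0,\alpha_1,t_1] \cdots [t_{j-1},\alpha_j,t_j] \, [t_j,\alpha_{j+1},\up] .
\]
A nonzero term describes complete paths, so all of its triples are useful.
Thus $g$ is a polynomial in $z$ and useful summaries.
It is algebraic, and by Lemma~\ref{lemma:singular}(1) its singularities of modulus $\rho$ satisfy $\zeta^d = \rho^d$.

If $g$ has radius of convergence greater than $\rho$, then $g_n / Z_n \to 0$ by Lemma~\ref{lemma:evidence}.
Otherwise Theorem~\ref{thm:transfer} gives $g_n = \rho^{-n} n^{\gamma} (c_{n \bmod d} + o(1))$, where the $c_r$ are not all zero.
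Since $0 \leq g_n \leq Z_n$, we have $\gamma \leq \beta$.
Along the class $r$, the ratio $g_n/Z_n$ then tends to $0$ if $\gamma < \beta$, and to $c_r/C_r$ if $\gamma = \beta$.

So $P_n(\Cyl(\pi))$ converges along each class, for every $\pi$.
A path has finitely many extensions by one move, so the limits are additive.
They define a probability measure by Kolmogorov's theorem.
\end{proof}

\begin{definition}
The $\mu_r$ are the \emph{limit posteriors}, and $\bar\mu = \sum_r C_r \mu_r / \sum_r C_r$ is the \emph{mean posterior}.
\end{definition}

If $P_n$ converges, then its limit is $\bar\mu$.
In all cases, $\bar\mu(E) = 1$ iff $\mu_r(E) = 1$ for all $r$, because the $C_r$ are positive.

We now recover these measures from posteriors at a random horizon.
For $0 < z < \rho$, let
\begin{equation}
\nu^{e,r}_z = \frac{1}{\|\Hz_{e,r}\|} \sum_{n \geq 1,\; n \equiv r \ (\mathrm{mod}\ e)} n Z_n z^n \, P_n .
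\label{eq:mixture}
\end{equation}
The factor $n$ matters here.
The series $Z$ may converge at $\rho$, as it does in Example~\ref{ex:series} for $\theta < 2/5$.
Without this factor, the horizon would then stay finite as $z$ approaches $\rho$.

\begin{lemma}
\label{lemma:abel}
As $z \uparrow \rho$, we have $\nu^{d,r}_z \to \mu_r$ and $\nu^{1,0}_z \to \bar\mu$.
\end{lemma}
\begin{proof}
Suppose that a series $\sum a_n z^n$ with positive coefficients, over some infinite set of indices, has radius $\rho$ and diverges at $\rho$.
Then any finite set of its terms becomes negligible as $z \uparrow \rho$.
Hence, over the same indices,
\begin{equation}
b_n / a_n \to b \quad \text{implies} \quad \lim_{z \uparrow \rho} \frac{\sum b_n z^n}{\sum a_n z^n} = b .
\label{eq:abel}
\end{equation}
Take $a_n = n Z_n$ on the class $r$, which is allowed by Lemma~\ref{lemma:evidence}.
With $b_n = a_n P_n(\Cyl(\pi))$, we get the first claim.
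With $b_n = (n+1) Z_{n+1} \rho$, we get $\|\Hz_{d,r+1}\| / \|\Hz_{d,r}\| \to C_{r+1}/C_r$.
The second claim follows, because $\nu^{1,0}_z$ is the average of the $\nu^{d,r}_z$ with weights proportional to $\|\Hz_{d,r}\|$.
\end{proof}

\section{Model Checking the Posterior}
\label{sec:mc}

\begin{definition}[Problem statement]
We are given a consistent observed pOPA, a specification $\varphi$, and a rational $\lambda \in [0,1]$.
The \emph{posterior model checking} problem asks whether $\bar\mu(\varphi) \geq \lambda$ or, for a given residue $r$, whether $\mu_r(\varphi) \geq \lambda$.
It is \emph{qualitative} if $\lambda = 1$, and \emph{quantitative} otherwise.
\end{definition}

Section~\ref{sec:automaton} shows that the posteriors are generated by pOPAs.
Section~\ref{sec:algorithm} model checks these automata, and Section~\ref{sec:convergence} decides whether they all generate the same measure.
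Section~\ref{sec:complexity} states the resulting bounds, and Section~\ref{sec:analysis} returns to the server.

\subsection{The Posterior Automaton}
\label{sec:automaton}

\begin{theorem}
\label{thm:closure}
The mean posterior $\bar\mu$ is generated by a pOPA that covers $\A$ and has $O(|\Sigma|\,|Q|^3)$ states.
Each limit posterior $\mu_r$ is generated by a pOPA that covers $\A$ and has $O(|\Sigma|\,d^3 |Q|^3)$ states.

The transition probabilities of these automata are computable algebraic numbers.
They are defined by a formula with a bounded number of quantifier alternations, which can be written in time polynomial in the size of $(\A,O,\ell)$ for $\bar\mu$, and in that size and $d$ for $\mu_r$.
\end{theorem}

We treat both cases together.
Let $(e,r)$ be $(1,0)$ or $(d,r)$, and write $\Hz = \Hz_{e,r}$ and $\nu_z = \nu^{e,r}_z$.
The series $\|\Hz\|$ has radius $\rho$.
By \eqref{eq:dominate}, the summaries of $\Hz$ are finite and positive at every $z \in (0,\rho)$.
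Fix such a $z$, and give each rule $x \to y_1 \dots y_k$ of weight $w$ the probability
\begin{equation}
w \, [y_1] \cdots [y_k] \, / \, [x] .
\label{eq:rule}
\end{equation}
By \eqref{eq:system}, the probabilities of the rules of $x$ sum to $1$.

\begin{definition}
\label{def:bz}
The states of the pOPA $\B(z)$ are the states of $\A$ and the useful triples of $\Hz$.
Here, a triple whose first component is a final state $(v,i,2)$ is identified with the state $v$ of $\A$.
Every other triple projects to the state of $\A$ in its first component, and has the label of that state.
The initial state is $x_0$, and the transitions are as follows.
\begin{enumerate}
\item If a triple $x$ is of push kind, then $\delta_{\mathit{push}}(x)$ draws a rule of $x$ according to \eqref{eq:rule}, and moves to the first triple on its right-hand side.
If $x$ is of shift kind, then $\delta_{\mathit{shift}}(x)$ does the same.
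\item Let $x = (u,[a,s],q)$ be of pop kind, let $x' = (s,\alpha,t)$, and let $(q,\alpha,t)$ be useful.
Then $\delta_{\mathit{pop}}(x,x')$ moves to $(q,\alpha,t)$ with probability $1$.
\item Every other distribution is the one that $\A$ has at the projected arguments, and it leads to states of $\A$.
\end{enumerate}
\end{definition}

Every transition of positive probability projects to one of $\A$.
In case (2), this is because the useful triple $x$ has a rule of nonzero weight.
Since labels are preserved, $\B(z)$ inherits the condition on pop moves.
So it is a pOPA, and it covers $\A$.

\begin{lemma}
\label{lemma:bz}
$\B(z)$ generates $\nu_z$.
\end{lemma}
\begin{proof}
Consider a run of $\B(z)$ before it enters a state of $\A$.
Replace every triple, in the current state and on the stack, by its first component.
By induction on the number of moves, the result is a path of $\Hz$, and the second component of the current triple is the top stack symbol on that path.
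So $\B(z)$ always makes a move of the kind of its current triple.

These moves expand a derivation tree of $x_0$ in preorder.
Indeed, suppose that $x' = (s,\alpha,t)$ draws the push rule $x' \to (v,\alpha',q)\,(q,\alpha,t)$.
The push stores $x'$ on the stack.
Shifts keep the prediction $q$, and each nested push stores it and the matching pop restores it.
When the stack position is popped, the current triple therefore predicts $q$ and the stored state is $x'$.
By case (2), the run continues with $(q,\alpha,t)$, as the rule requires.
If instead $x'$ draws a rule $x' \to (v,\alpha',\up)$, then this position is not popped before a final state is entered, because no triple of pop kind with a non-final state and prediction $\up$ is useful.

Hence each finite tree of $x_0$ is expanded with probability equal to the product of the probabilities of its rules.
By \eqref{eq:rule}, this product telescopes to the weight of the tree divided by $[x_0]$.
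These numbers sum to $1$.
So $\B(z)$ almost surely follows a complete path of $\Hz$, drawn in proportion to its weight.
After that path it behaves as $\A$, by case (3).

Let $\Pi_n$ be the set of paths of $\A$ that end with their $n$-th observation.
Each $\pi \in \Pi_n$ with $n \equiv r \pmod e$ and $L(\pi) > 0$ underlies $n$ complete paths, each of weight $\prb(\pi) L(\pi) z^n$.
The generated measure is therefore
\[
\frac{1}{\|\Hz\|} \sum_{n \equiv r} n z^n \sum_{\pi \in \Pi_n} \prb(\pi) L(\pi) \, P(\cdot \mid \Cyl(\pi)) .
\]
The inner sum is $Z_n P_n$, so this is \eqref{eq:mixture}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The states of $\B(z)$ do not depend on $z$.
Each transition probability is an explicit rational function $R_j(z,\mathbf{y})$ of $z$ and of the vector $\mathbf{y}$ of summaries.
It is thus a definable function of $z \in (0,\rho)$ with values in $[0,1]$, and it has a limit $p_j$ as $z \uparrow \rho$.

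Let $\B^*$ be the automaton with these limits as its transition probabilities.
A limit of distributions on a finite set is a distribution.
A transition that has probability zero for all $z$ has probability zero in the limit.
So $\B^*$ is a pOPA that covers $\A$.

Fix a path $\pi$ of $\A$.
The probability that a run of $\B(z)$ projects into $\Cyl(\pi)$ is a polynomial in the transition probabilities, with one monomial for each sequence of states that projects to $\pi$.
This polynomial does not depend on $z$.
By continuity and Lemma~\ref{lemma:bz}, $\B^*$ gives $\Cyl(\pi)$ the probability $\lim_{z \uparrow \rho} \nu_z(\Cyl(\pi))$.
By Lemma~\ref{lemma:abel}, $\B^*$ generates $\bar\mu$ or $\mu_r$, respectively.
The bound on its size holds because $\Hz$ has $3e|Q|$ states.

It remains to define the vector $\mathbf{p}$.
System \eqref{eq:system} has a finite non-negative solution if $0 < z < \rho$.
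It has none if $z > \rho$, since $\|\Hz\|$ diverges there.
We can therefore use the following formulas:
\begin{align*}
\mathit{Sol}(z,\mathbf{y}) &:= \mathbf{y} \geq 0 \land \mathbf{y} = \mathbf{f}(z,\mathbf{y}), \\
\mathit{Least}(z,\mathbf{y}) &:= \mathit{Sol}(z,\mathbf{y}) \land \forall \mathbf{y}' \, \bigl( \mathit{Sol}(z,\mathbf{y}') \Rightarrow \mathbf{y} \leq \mathbf{y}' \bigr), \\
\mathit{Rad}(\rho) &:= \rho > 0 \land \forall z > 0 \, \bigl( z \neq \rho \Rightarrow ( z < \rho \Leftrightarrow \exists \mathbf{y} \, \mathit{Sol}(z,\mathbf{y}) ) \bigr), \\
\mathit{Post}(\mathbf{p}) &:= \exists \rho \, \Bigl( \mathit{Rad}(\rho) \land \forall \epsilon > 0 \; \exists z_0 \in (0,\rho) \; \forall z \in (z_0,\rho) \; \forall \mathbf{y} \\
&\qquad\qquad \bigl( \mathit{Least}(z,\mathbf{y}) \Rightarrow \textstyle\bigwedge_j |p_j - R_j(z,\mathbf{y})| < \epsilon \bigr) \Bigr).
\end{align*}
The denominators of the $R_j$ are positive and can be cleared.
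The formula $\mathit{Post}$ has length polynomial in the size of $\Hz$, and a fixed number of alternations.
Its only solution is $\mathbf{p}$, so the $p_j$ are computable algebraic numbers.
\end{proof}

The construction never determines which procedures cause the singularity at $\rho$, or with which exponents.
The limit in $\mathit{Post}$ makes these comparisons implicitly.
This is why no assumption on the structure of $\A$ is needed.

\subsection{Qualitative and Quantitative Model Checking}
\label{sec:algorithm}

The numbers $p_j$ may have exponential degree, so the algorithm does not write them down.
It uses only \emph{queries}, that is, sentences $\exists \mathbf{p} \, (\mathit{Post}(\mathbf{p}) \land \psi(\mathbf{p}))$ where $\psi$ has a bounded number of alternations.
A query is answered in space polynomial in its length.

For a complete separated \OPBA{} $\mathcal{S}$, the algorithm proceeds as follows:
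\begin{itemize}
\item build the useful triples of $\Hz$ and the formula $\mathit{Post}$;
\item find the transitions of $\B^*$ with $p_j > 0$, using one query for each;
\item find the pending semi-configurations of $\B^*$, using one query for each: it asks whether the termination probabilities, which form a least solution, sum to less than $1$;
\item if $\lambda = 1$, run the algorithm of Theorem~\ref{thm:pbc}(1);
\item otherwise, build the system of Theorem~\ref{thm:pbc}(2), and query whether its solution gives a probability of at least $\lambda$.
\end{itemize}
The answer is correct because $\B^*$ covers $\A$, so its traces are distributed according to the posterior.
Only the last two items involve $\mathcal{S}$.

For a deterministic stair-parity VPA $\mathcal{D}$, we form the product of $\B^*$ and $\mathcal{D}$.
It is again a pOPA: on a pop, the symbol that $\mathcal{D}$ pushed can be recomputed from the stored state.
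We find the graph of its support chain (Theorem~\ref{thm:support}) by queries.
On this chain, the stair-parity condition is an ordinary parity condition.
Its probability is that of reaching a bottom strongly connected component whose least priority is even.
This probability is given by a linear system with a unique solution, whose coefficients are definable from $\mathbf{p}$.
One more query compares it with $\lambda$.

\subsection{Deciding Convergence}
\label{sec:convergence}

By Theorem~\ref{thm:limit}, $P_n$ converges iff all the $\mu_r$ are equal.

\begin{lemma}
\label{lemma:equal}
Whether $\mu_r = \mu_{r'}$ can be decided in space polynomial in $d$ and the size of $(\A,O,\ell)$.
\end{lemma}
\begin{proof}
For measures $\mu, \mu'$ on runs, let
\[
\langle \mu, \mu' \rangle = \sum_{\pi} 2^{-|\pi|} \mu(\Cyl(\pi)) \, \mu'(\Cyl(\pi)) \leq 1,
\]
where $\pi$ ranges over the paths of $\A$ with $|\pi| \geq 1$ moves.
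Then $\langle \mu,\mu \rangle + \langle \mu',\mu' \rangle - 2 \langle \mu,\mu' \rangle$ is a sum of squares with positive weights.
It vanishes iff $\mu = \mu'$.

Let $\mu$ and $\mu'$ be generated by covers $\B$ and $\B'$.
Run them in lockstep on pairs of states with equal projections, so that they make moves of the same kinds.
Give each joint move half the product of the two probabilities as its weight, and let it lead both to the next pair and to a final copy of that pair.
This weighted automaton has total weight $\langle \mu,\mu' \rangle$.
Its useful triples are found from the supports of $\B$ and $\B'$, and its total weight is a component of the least solution of \eqref{eq:system}.
So the equality of $\mu_r$ and $\mu_{r'}$ is expressed by a sentence of polynomial length, with boundedly many alternations, that uses their two formulas $\mathit{Post}$.
\end{proof}

\subsection{Complexity}
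\label{sec:complexity}

\begin{theorem}
\label{thm:complexity}
For consistent observed pOPAs, the following hold.
\begin{enumerate}
\item For every visibly pushdown property $\varphi$, in particular for every \OPBA{} and every POTL or CaRet formula, $\bar\mu(\varphi)$ and all $\mu_r(\varphi)$ are computable algebraic numbers.
\item Deciding $\bar\mu(\varphi) \geq \lambda$ is in \textsc{pspace} if $\varphi$ is given by a complete separated \OPBA{} or by a deterministic stair-parity VPA.
\item For formulas of future LTL or \POTLF{}, deciding $\bar\mu(\varphi) \geq \lambda$ is \textsc{exptime}-complete if $\lambda = 1$, and is in \textsc{expspace} in general.
\item For the specifications in (2) and (3), deciding $\mu_r(\varphi) \geq \lambda$ is in \textsc{expspace}.
So is deciding whether $P_n$ converges.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), determinize the VPA for $\varphi$.
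Section~\ref{sec:algorithm} then gives a definition of the probability.

For (2), the automaton $\Hz_{1,0}$ has polynomial size.
So the algorithms make polynomially many queries, each of polynomial length.

For (3), the automaton $\mathcal{S}$ has exponential size.
If $\lambda = 1$, the queries do not involve $\mathcal{S}$, so they take polynomial space, and the rest takes exponential time.
Otherwise there is one more query, of exponential length.
For hardness, let $O = Q$ and $\ell = 1$.
Then $P_n = P$ for all $n$, and Theorem~\ref{thm:pbc} applies.

For (4), $d$ is at most exponential by Lemma~\ref{lemma:singular}, so all queries have at most exponential length.
For convergence, apply Lemma~\ref{lemma:equal} to every pair of residues.
\end{proof}

\subsection{Analysis of the Server}
\label{sec:analysis}

For the program of Fig.~\ref{fig:server}, the posterior probability of \eqref{eq:responsive} can be computed by hand.
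Let $\pi$ be a path with $k$ observations that ends at the head of the main loop.
The program then starts afresh, so $Z_n P_n(\Cyl(\pi)) = \prb(\pi) L(\pi) Z_{n-k}$ for $n > k$.
Lemma~\ref{lemma:abel} and \eqref{eq:abel} give
\[
\bar\mu(\Cyl(\pi))
= \prb(\pi) L(\pi) \lim_{z \uparrow \rho} \frac{z^k \sum_{j \geq 1} (j+k) Z_j z^j}{\sum_{j \geq 1} j Z_j z^j}
= \prb(\pi) L(\pi) \rho^k .
\]
Summing over the paths that complete exactly $m$ rounds, the first $m$ jobs all return with posterior probability $(\theta \rho\, G(\rho))^m$.

By Example~\ref{ex:series}, this is $1$ if $\theta \geq 2/5$, and $(5\theta/2)^m$ otherwise.
So \eqref{eq:responsive} has probability $1$ in the first case and $0$ in the second, under $\bar\mu$ and hence under every $\mu_r$.
For $\theta = 1/3$, each successive job returns with probability $5/6$, and almost surely the server ends up inside a job that never returns.

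The example also shows that the limit must be taken before the property is evaluated.
Each $P_n$ is absolutely continuous with respect to the prior, so it gives \eqref{eq:responsive} probability $1$.
Yet for $\theta = 1/3$ and any fixed $m$, the probability under $P_n$ that the first job writes more than $m$ entries has lower limit at least $1/6$ when averaged over the residues as in $\bar\mu$.

\section{Conclusion}
\label{sec:conclusion}

Conditioning a pOPA on infinitely many observations gives a pOPA again, up to a computable period, even when the evidence has probability zero.
The posterior of a non-terminating recursive program is therefore a finite object of the same kind as the program.
It can be sampled without rejecting any top-level observation, and it can be model checked within the bounds established for the prior.

Our evidence is finitely described: it is an ultimately periodic stream, or is given by a deterministic automaton.
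We do not treat arbitrary data streams, or programs with nondeterminism.
We do not know whether the \textsc{expspace} bounds for a single residue class and for convergence are tight.
Finally, the algorithms have not been implemented.
Since they rely on decision procedures for the reals, a practical tool would need a numerical method for the limit in Theorem~\ref{thm:closure}.

\appendix
\section{Appendix: Omitted Proofs}

\subsection{Singularities of Summaries}
\label{sec:singular-proof}

We write $\sr(K)$ for the spectral radius of a matrix $K$.
We use Wielandt's theorem~\cite[Theorem 8.4.5]{HJ13} in the following form.
Let $K$ be non-negative and irreducible with $\sr(K) \leq 1$, and let $K'$ be a complex matrix with $|K'| \leq K$ entrywise.
If $1$ is an eigenvalue of $K'$, then $\sr(K) = 1$ and $K' = D K D^{-1}$ for some invertible diagonal matrix $D$.

\begin{proof}[Proof of Lemma~\ref{lemma:singular}]
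Draw an edge from $x$ to $y$ if $y$ occurs in a rule of $x$, and consider the strongly connected components of this graph.
For a component $X$, let $\mathbf{y}$ be the vector of its summaries.
Let $\mathbf{g}$ be the vector of the other summaries that occur in its equations, which belong to lower components.
The equations of $X$ read $\mathbf{y} = \Phi(z,\mathbf{g},\mathbf{y})$.
All summaries are positive and non-decreasing on $(0,\rho)$.

Two cases are immediate.
If $X$ contains no cycle, then its only summary is a polynomial in $z$ and $\mathbf{g}$.
If $z$ does not occur in $\Phi$ and $\mathbf{g}$ is constant, then the least solution $\mathbf{y}$ is constant.
Call $X$ \emph{proper} if neither case applies.

\paragraph{The Jacobian of a proper component.}
Let $J(z)$ be the matrix $\partial \Phi / \partial \mathbf{y}$ evaluated at $(z,\mathbf{g}(z),\mathbf{y}(z))$.
Its entries are series with non-negative coefficients, and it is irreducible for $z \in (0,\rho)$.
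Differentiating the equations gives
\begin{equation}
\mathbf{y}' = J \mathbf{y}' + \mathbf{b},
\qquad
\mathbf{b} = \frac{\partial \Phi}{\partial z} + \frac{\partial \Phi}{\partial \mathbf{g}} \, \mathbf{g}' .
\label{eq:derivative}
\end{equation}
For $z \in (0,\rho)$, the vector $\mathbf{b}$ is non-negative, and it is nonzero because $X$ is proper.
Multiply \eqref{eq:derivative} by a positive left Perron vector $\mathbf{v}$ of $J(z)$.
We get $(1 - \sr(J(z))) \, \mathbf{v} \mathbf{y}' = \mathbf{v} \mathbf{b} > 0$, so $\sr(J(z)) < 1$.

Hence the product of the entries of $J(z)$ along any cycle is less than $1$.
Each nonzero entry lies on a cycle, and is bounded away from zero on $[\rho/2,\rho)$.
So each entry is also bounded above.
It follows that $J$ converges absolutely on the closed disc $|z| \leq \rho$, and that $\sr(J(\rho)) \leq 1$.

\paragraph{The period.}
If $J$ is constant, let $m_X = 1$.
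Otherwise, choose a simple cycle through a non-constant entry, and let $c_X(z)$ be the product of the entries along it.
Let $m_X > 0$ be an exponent that has a nonzero coefficient in $c_X$.
We take $d$ to be the product of the $m_X$ over all proper components.

To compute $d$, run the usual test for productive nonterminals.
When a triple is first found to be productive, record the degree in $z$ of the tree that was found, which is at most $2^N$.
A second pass finds the triples with a tree of positive degree, and records one such degree, which is at most $N(2^N+1)$.
Each entry of $J$ is a sum of terms $c z^j$ and $c z^j [y]$ with $j \leq 1$.
So the recorded degrees give an $m_X \leq 2^{O(N)}$ in polynomial time, and $d \leq 2^{O(N^2)}$.

\paragraph{Proof of (1).}
Let $|\zeta| = \rho$ and $\zeta^d \neq \rho^d$.
We proceed from the lower components upwards, so we may assume that $\mathbf{g}$ is analytic at $\zeta$ and that $X$ is proper.

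First, $I - J(\zeta)$ is invertible.
If $J$ is constant, this follows from $\sr(J) < 1$.
Otherwise, suppose that $1$ is an eigenvalue of $J(\zeta)$.
As $|J(\zeta)| \leq J(\rho)$, Wielandt's theorem gives $J(\zeta) = D J(\rho) D^{-1}$.
Diagonal conjugation preserves products along cycles, so $c_X(\zeta) = c_X(\rho)$.
The coefficients of $c_X$ are non-negative, so this forces $\zeta^{m_X} = \rho^{m_X}$.
That is impossible, since $m_X$ divides $d$.

Suppose that $\Phi$ is affine in $\mathbf{y}$.
Then $J$ is a polynomial in $z$ and $\mathbf{g}$, so it is analytic at $\zeta$.
Hence so is $\mathbf{y} = (I - J)^{-1} \Phi(z,\mathbf{g},0)$.

Otherwise, some rule of $X$ has two triples of $X$ on its right-hand side.
Then an entry of $J$ contains a term $c z^j [y]$ with $y \in X$, so $[y]$ is finite at $\rho$.
By \eqref{eq:system}, finiteness at $\rho$ propagates along the edges of the graph.
Thus $\mathbf{y}$ and $\mathbf{g}$ are continuous on the closed disc, and the equations hold at $\zeta$.
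Since $I - J(\zeta)$ is invertible, the implicit function theorem gives a unique solution near $(\zeta,\mathbf{y}(\zeta))$, and this solution is analytic.
By continuity it agrees with $\mathbf{y}$ inside the disc, so it continues $\mathbf{y}$ to $\zeta$.

\paragraph{Proof of (2).}
Let $X$ be a lowest component that contains a summary with radius of convergence $\rho$.
Then $\mathbf{g}$ has a larger radius, and so $X$ is proper.
Suppose that all entries of $\mathbf{y}'(\rho)$ are finite.
Then $\mathbf{y}(\rho)$ is finite too, and \eqref{eq:derivative} holds at $z = \rho$ with $\mathbf{b}(\rho)$ non-negative and nonzero.
The Perron argument above gives $\sr(J(\rho)) < 1$.
By the implicit function theorem, $\mathbf{y}$ is analytic at $\rho$.
This contradicts Pringsheim's theorem~\cite[Theorem IV.6]{FS09}, by which a series with non-negative coefficients is singular at its radius of convergence.
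\end{proof}

\end{document}
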